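\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde\varepsilon}
\DeclareMathOperator{\CMF}{CMF}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\OT}{OT}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\tr}{tr}

\title{The Growth Constant of Tropical Order Types\\ and Coherent Matching Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
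Allamigeon, Chen, Gaubert and Goaoc determined at first order the logarithm of the number of coherent matching fields of type $(n,d+1)$, and of the number of tropical labeled order types of $n$ points in dimension $d$. We study the next term.

First, we prove that for every fixed $d$ there is a constant $c_d>0$ such that there are $(c_d+o(1))^n\,n^{d^2n}$ coherent matching fields. The same formula counts generic tropical hyperplane arrangements and regular triangulations of $\Delta^{n-1}\times\Delta^d$.

Second, we prove that tropical labeled order types obey this formula with the same constant. Signs therefore change the count by a subexponential factor only.

Last, we show that $c_d=(d!)^{-d-\Theta(1)}$.
\end{abstract}

\section{Introduction}

\subsection{Motivation: counting beyond first order}

Take a generic real $n\times r$ matrix and record, for every set of $r$ rows, the heaviest matching of these rows to the columns. The result is a \emph{coherent matching field}~\cite{SZ}. These objects are closely tied to tropical hyperplane arrangements and to regular triangulations of products of simplices~\cite{DS,FR}. If the entries also carry signs, and we record only the sign of the dominant term of each maximal minor, we get a \emph{tropical labeled order type}.

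Allamigeon, Chen, Gaubert and Goaoc~\cite{ACGG} counted these structures in order to compare mean-payoff games with linear programs. Let $\CMF(n,r)$ be the set of coherent matching fields, and let $\OT(n,d)$ be the set of tropical labeled order types of $n$ points in general position in dimension $d$. Their main theorem states that, for fixed $d$,
\begin{equation}\label{eq:old}
 2^{-O(n)}(\log n)^{-d^2n}\ \le\ \frac{\#\CMF(n,d+1)}{n^{d^2n}}\ \le\ O(1)\,(d!)^{-(d+1)n}.
\end{equation}
They prove the same bounds for $\#\OT(n,d)$, with an extra factor $2^{dn}$ on the right. This leaves three questions about the $n$th root of the middle term. Is it bounded away from zero? Does it converge? Do signs affect it? We answer all three.

\subsection{Contributions}

\paragraph{The growth constant.}
Our main result determines both counts up to a factor $e^{o(n)}$, in terms of a single constant.

\begin{theorem}\label{thm:main}
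For every $d\ge1$ there is a constant $c_d\in(0,\infty)$ such that, as $n\to\infty$,
\[
 \#\CMF(n,d+1)=(c_d+o(1))^n\,n^{d^2n}
 \qquad\text{and}\qquad
 \#\OT(n,d)=(c_d+o(1))^n\,n^{d^2n}.
\]
\end{theorem}

\paragraph{Tropical hyperplanes and products of simplices.}
Let $\CT(n,d)$ be the set of labeled combinatorial types of $n$ tropical hyperplanes in general position in dimension $d$. Let $\RT(n,r)$ be the set of regular triangulations of $\Delta^{n-1}\times\Delta^{r-1}$. The bijections of~\cite{DS,FR} give
\[
 \#\CMF(n,r)\le\#\CT(n,r-1)=\#\RT(n,r)\le\#\CMF(n+r,r);
\]
see~\cite[Section~2.2]{ACGG}. Hence Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
For every fixed $d\ge1$, we have $\#\CT(n,d)=\#\RT(n,d+1)=(c_d+o(1))^n\,n^{d^2n}$.
\end{corollary}

\paragraph{The size of the constant.}
For $d=1$ all these counts equal $n!$, so $c_1=1/e$. In higher dimension, the upper bound in~\eqref{eq:old} is correct up to a factor polynomial in $d$ for each of the $dn$ degrees of freedom.

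\begin{theorem}\label{thm:size}
There is an absolute constant $C$ such that $(d!)^{-d-C}\le c_d\le(d!)^{-d-1}$ for all $d\ge2$.
\end{theorem}

\noindent
The upper bound is that of~\eqref{eq:old}; our contribution is the lower bound. We do not obtain a closed form for $c_d$ when $d\ge2$, nor a rate of convergence in Theorem~\ref{thm:main}.

\subsection{Context and related work}

\paragraph{Earlier counts.}
Santos~\cite{Santos} showed that $\Delta^{n-1}\times\Delta^d$ has $n^{\Theta(n)}$ regular triangulations for fixed $d$. Gordon and Petrov~\cite{GP} gave a lower bound when both factors are large. The exponent $d^2$ is due to~\cite{ACGG}. Their lower bound inserts points in a batch, as in~\cite{Sauermann}, into a grid of hyperplanes spanned by auxiliary points. Our rulers (Section~\ref{sec:rulers}) are a recursive version of their grid.

\paragraph{Techniques.}
We encode a type by a vertex, hence by a sparse system of about $dn$ linear equations. From one well-chosen system on $m$ points we then produce, for all large $n$, the right number of systems on $n$ points. The main difficulty is that the coordinates of a solution may lie at unboundedly many scales. We handle this by replacing coordinates with their ranks.

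Several ingredients come from elsewhere. Counting regions by their lowest vertices is classical, and bounding them below by flats goes back to Zuev's work on threshold functions~\cite{Zuev}. Our rank coordinates follow the idea behind Minty's monotone networks~\cite{Minty}. Our replicas are a hypergraph form of the colored configuration model of Bordenave and Caputo~\cite{BC}. We compare spectra through traces of polynomials, as L\"uck does~\cite{Luck}, and we bound ranks modulo $2$ by the first moment of the kernel, as is usual for random linear codes. We also use a theorem of Greene and Zaslavsky~\cite{GZ} and the restricted invertibility theorem in the form of Spielman and Srivastava~\cite{SS}. Both are stated where they are needed.

\section{Preparation: walls and sparse systems}

From now on $d\ge2$ and $r=d+1$. Logarithms are natural, and $\te$ stands for $\eps\log(1/\eps)$. Unless we say otherwise, implicit constants and the letter $C$ depend only on $d$.

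\paragraph{Configurations and types.}
For a point $x\in\R^d$ we put $x_r=0$ and $x(j,k)=x_j-x_k$. A \emph{configuration} is a sequence $x=(x^1,\dots,x^n)$ of points. A matching of $r$ of the points to the columns $[r]$ has weight $\sum x^p_k$, summed over its pairs $(p,k)$. It is \emph{optimal} if its weight is maximal.

We treat two settings at once. In the \emph{unsigned setting}, the \emph{entry} of an $r$-set with a unique optimal matching is that matching. In the \emph{signed setting}, each point also carries a vector $\sigma^p\in\{\pm1\}^r$ with $\sigma^p_r=1$. The entry is then the \emph{sign} of the optimal matching, that is, the corresponding term of $\det(\sigma^p_k)$. In the unsigned setting, all mentions of signs should be ignored.

A \emph{cycle} of length $\ell\ge2$ is a tuple $e=(\gamma;p_1,\dots,p_\ell)$, where $\gamma=(k_1,\dots,k_\ell)$ lists distinct columns and the $p_s\in[n]$ are distinct. Its \emph{form} is
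\[
 h_e(x)=\sum_{s\in\Z/\ell}x^{p_s}(k_s,k_{s+1}).
\]
The cycle and its form are \emph{short} if $\ell<r$. A configuration is \emph{generic} if no form vanishes on it. Every square submatrix then has a unique optimal matching, and we call the list of entries the \emph{type}. Let $f(n)$ be the number of types. Any realization of a matching field or order type can be made finite and generic without changing it. So $f(n)$ equals $\#\CMF(n,r)$ or $\#\OT(n,d)$, according to the setting.

Two configurations are \emph{told apart} if some $r$-set has a unique optimal matching in both and the two entries differ. Configurations that are pairwise told apart have distinct types after a small generic perturbation.

\paragraph{Walls.}
Let $\Gamma$ contain one ordering of $[r]$ from each class under rotation and reversal. An \emph{edge} is an element $e=(\gamma;p_1,\dots,p_r)$ of $\Gamma\times[n]^r$, and $h_e$ is defined as above. The edge is \emph{proper} if the $p_s$ are distinct. Distinct proper edges have non-proportional forms. The \emph{two matchings} of a proper edge are $\{(p_s,k_s)\}_s$ and $\{(p_s,k_{s+1})\}_s$.

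A \emph{chord} is a pair $(s,t)$ with $t\notin\{s,s+1\}$. It splits $h_e$ into two short forms that share only the point $p_s$:
\[
 g'=x^{p_s}(k_s,k_t)+\sum_{i=t}^{s-1}x^{p_i}(k_i,k_{i+1}),\qquad g''=h_e-g',
\]
where the sum is cyclic. The \emph{wall} of $e$ is the set where $h_e=0$ and $g'>0$ for every chord.

\begin{lemma}\label{lem:wall}
A configuration $x$ lies on the wall of a proper edge $e$ if and only if there is $\pi\in\R^r$ such that, for each $s$, the maximum of $x^{p_s}_k-\pi_k$ is attained exactly at $k_s$ and $k_{s+1}$. The optimal matchings are then the two matchings of $e$. If no short form vanishes at $x$, any two optimal matchings of an $r$-set arise in this way.
\end{lemma}

\begin{proof}
The equations $\pi_{k_s}-\pi_{k_{s+1}}=x^{p_s}(k_s,k_{s+1})$ are solvable exactly when $h_e=0$. In that case $g'=(x^{p_s}_{k_s}-\pi_{k_s})-(x^{p_s}_{k_t}-\pi_{k_t})$. This gives the first two claims. If two matchings are optimal, every cycle of their symmetric difference has vanishing form. When no short form vanishes, they are therefore the two matchings of an edge. Each $g'$ is the weight lost by changing the first matching along a short cycle, so it is positive.
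\end{proof}

In the unsigned setting every edge is called \emph{visible}. In the signed setting an edge is visible if its two matchings have opposite signs, that is, if $\prod_s\sigma^{p_s}_{k_s}\sigma^{p_s}_{k_{s+1}}=(-1)^r$. This is an affine equation over $\mathbb F_2$ whose linear part is $h_e$ modulo $2$.

\paragraph{Systems.}
A \emph{system} is a set $B$ of edges. It is \emph{independent} if its forms are linearly independent. A \emph{labeled system} $(a,B)$ also gives each point $p$ a label $a_p$ from a finite set. The \emph{pattern} of an edge is then $(\gamma;a_{p_1},\dots,a_{p_r})$. Degrees, distances and girth refer to the bipartite incidence multigraph of points and edges.

Let $\F$ be a family of systems, possibly with labels and signs, each with $n$ points and $M$ edges. Its \emph{density at scale $K$} is
\[
 \dens_K\F=|\F|\;n^{-dM}K^{M-dn}.
\]
We often use the following \emph{deletion rule}. Suppose that we delete $i$ edges from every member, and that they lie in a set of at most $Cn^r/K$ edges determined by the labels. Each result has at most $(Cn^r/K)^i/i!$ preimages. So $\dens_K$ drops by a factor at most $(Cn)^i/i!$. This is $e^{O(\te n)}$ if $i=O(\eps n)$, and $e^{o(n)}$ if $i=o(n)$.

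\begin{lemma}\label{lem:typical}
For all $C_0,\eps>0$ there is $\theta>0$ such that, for large $n$ and all $M\le dn$, all but $e^{-C_0n}n^{rM}$ sequences of $M$ edges satisfy:
\begin{itemize}
\item[(i)] every set of at most $\theta n$ points meets at most $\eps n$ edges;
\item[(ii)] one can delete at most $2\eps n$ edges so that the girth exceeds $\sqrt{\log n}$.
\end{itemize}
The same holds for all but $e^{-C_0n}n^{dM}$ sets of $M$ edges.
\end{lemma}

\begin{proof}
Choosing the set of points and the positions of the edges that meet it shows that at most $C^n\theta^{\eps n}n^{rM}$ sequences fail~(i). Given~(i), delete the at most $\eps n$ edges at points of degree above $dr/\theta$. Then scan the other edges. Delete each one having two points that are equal, or within distance $\sqrt{\log n}$ along the edges kept so far. Given the earlier edges and the positions of the deleted ones, such an edge has at most $n^{r-1+o(1)}$ possible values. So at most $C^nn^{-\eps n/2}n^{rM}$ sequences lose more than $\eps n$ edges in the scan. For sets, divide by $M!\ge e^{-n}n^M$ and adjust $C_0$.
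\end{proof}

\section{From systems to types}\label{sec:completion}

In this section we show that many solvable systems of nearly full rank yield many types.

A \emph{template of size $K$} consists of the following data.
\begin{itemize}
\item Pairwise disjoint compact sets $O_a\subset\R^d$, indexed by finitely many labels.
\item A set of \emph{allowed} patterns $(\gamma;a_1,\dots,a_r)$. For each of them, every zero of the form in $O_{a_1}\times\dots\times O_{a_r}$ must lie on the wall.
\item For each ordered pair $j\ne k$, real \emph{marks} $\lambda^{jk}_0<\dots<\lambda^{jk}_K$.
\end{itemize}
A point $x$ is \emph{deep} in $O_a$ if there are indices $i(j,k)<K$ such that $x(j,k)\le\lambda^{jk}_{i(j,k)}$ for all $j\ne k$ and
\[
 \{z: z(j,k)\le\lambda^{jk}_{i(j,k)+1}\text{ for all }j\ne k\}\subset O_a .
\]
A labeled system is \emph{solvable} if its patterns are allowed and its forms have a common zero $x$ with every $x^p$ deep in $O_{a_p}$.

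\begin{proposition}\label{prop:completion}
Fix a template of size $K$ and $0<\eps<1/2$. For infinitely many $n$, let $\G_n$ be a family of solvable labeled systems on $n$ points. Assume that its members are independent modulo $2$ and have a common number of edges, at least $dn-\eps n$. Assume also that $(\dens_K\G_n)^{1/n}$ is bounded away from zero. Then in both settings, for large $n$ and all integers $N\in[\eps n,2\eps n]$,
\[
 f(n+N)\ \ge\ (n+N)^{d^2(n+N)}\,(\eps/d)^{Cd^2\eps n}\,\dens_K\G_n,
\]
where $C$ is an absolute constant.
\end{proposition}

The $N$ additional points supply the missing equations. They must also contribute their own factor $n^{d^2N}$, so we construct them first.

\subsection{Rulers}\label{sec:rulers}

A \emph{kind} is a triple $(j,k,\varsigma)$ with $j\ne k$ in $[r]$ and $\varsigma=\pm1$. There are $2dr$ kinds. Let $\Omega\subset\R^d$ be bounded. A \emph{cut} for $\Omega$, of kind $(j,k,\varsigma)$ and \emph{value} $b$, is a $d$-tuple of points that behaves as follows when a point $x\in\Omega$ with signs $\sigma$ is added. If $x(j,k)>b$, the unique optimal matching is a fixed one sending $x$ to $j$. If $x(j,k)<b$, it is a fixed one sending $x$ to $k$. These two matchings have opposite signs when $\sigma_j\sigma_k=\varsigma$.

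\begin{lemma}\label{lem:ruler}
Fix a bounded set $\Omega$ and, for each kind, $K$ disjoint bounded open intervals. For large $N$ there are at least $(N/d^C)^{d^2N}$ configurations of $N$ points, called \emph{rulers}, that are pairwise told apart and have the following property. For every kind and each of its intervals, every ruler contains at least $(N/d^C)^d/K$ cuts of that kind with distinct values in that interval. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
\emph{One cut.} Fix a kind and order the columns as $j=i_0,i_1,\dots,i_d=k$. We describe points $z^1,\dots,z^d$ by the $d$ \emph{coordinates} $z^s(l,i_s)$, $l\ne i_s$, and put $\alpha_s=z^s(i_{s-1},i_s)$. For small $\varrho$ and large $\Lambda$, we require that:
\begin{itemize}
\item $\alpha_1+\Lambda$ lies in the middle third of one of the $K$ intervals;
\item $\alpha_2,\dots,\alpha_{d-1}$ and $\alpha_d-\Lambda$ lie in $(0,\varrho)$;
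\item all other coordinates lie in $(-\Lambda^2-1,-\Lambda^2)$.
\end{itemize}
Up to a common constant, the matching along the path that sends $x$ to $i_t$ has weight $x_{i_t}+\alpha_1+\dots+\alpha_t$. All other matchings have weight at most $-\Lambda^2/2$. So only $t=0$ and $t=d$ compete, and we get a cut of value $\sum_s\alpha_s$, which lies in the chosen interval. We fix the signs of the $z^s$ once and for all. Choosing the product of the signs of $z^1$ at $i_0$ and $i_1$ gives the required $\varsigma$.

\emph{Layers.} Let $I=\lceil2\log_2\log N\rceil$ and $K_i=(2d^3r)^{i-1}K$. Let $n_i$ be the largest multiple of $K_i$ not exceeding $2^{-i}N/(2d^2r)$. Layer $i\le I$ serves a bounded set $\Omega_i$ and $K_i$ intervals per kind; for $i=1$ these are the given data. For each kind and each $s\in[d]$ it contains $n_i$ candidates for $z^s$. The candidates for $z^1$ are split evenly among the $K_i$ intervals. In generic position, the layer provides $W_i=n_i^d/K_i$ cuts with distinct values in each interval.

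Let $\Omega_{i+1}$ contain all permitted positions of the points of layer $i$. There are $2d^3r$ choices of a kind, an index $s$ and a coordinate. For each choice take $K_i$ open intervals in the permitted range of that coordinate, one in each component in the case of $\alpha_1$. Make all these intervals disjoint. Assign each to the kind given by that coordinate and the signs of $z^s$. Add arbitrary intervals until each kind has $K_{i+1}$. This defines the data for layer $i+1$.

\emph{Counting.} Place layer $I$ and the unused points once. Then place layers $I-1,\dots,1$ in turn. For each coordinate of each point of layer $i$, select a cut of layer $i+1$ in one of its $K_i$ intervals, and put the coordinate generically just above the value of this cut. There are at least $(K_i/e)^{n_i}$ even splittings of $n_i$ candidates. So layer $i$, which has $N_i=2d^2rn_i$ points, admits at least $(K_iW_{i+1}/e)^{dN_i}$ selections. This is at least $(2^{-i}N/d^{C})^{d^2N_i}$.

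Two different sequences of selections are told apart by a cut, at the first step where they differ. Finally $\sum_{i<I}N_i\ge N-O(N/\log^2N)$ and $\sum_i iN_i\le2N$, which gives the count.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:completion}}

We need one fact on arrangements. Let $\A$ be a finite set of hyperplanes in $\R^D$ whose intersection is a point $v$. Let $\lambda$ be a linear functional that is nonconstant on every one-dimensional flat. Call a region \emph{upward} if $v$ is the unique minimizer of $\lambda$ on its closure. Greene and Zaslavsky~\cite[Section~3]{GZ} proved that the number of upward regions is the absolute value of the M\"obius invariant of $\A$. This is also the number of bases with no broken circuit. Every flat is cut out by a subset of such a basis, because the broken circuit complex is pure~\cite[Section~7.4]{Bjorner}. Hence
\begin{equation}\label{eq:flats}
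 \#\{\text{flats of dimension }J\}\le\binom DJ\cdot\#\{\text{upward regions}\}.
\end{equation}

\paragraph{Step 1: making flats determine systems.}
Apply Lemma~\ref{lem:typical}(ii) with its parameter tending slowly to $0$. At least half of the members of $\G_n$ get girth above $\sqrt{\log n}$ after $o(n)$ deletions. Let $B$ be such a reduced system; its edges are proper.

Suppose that a proper edge $e'\notin B$ has $h_{e'}$ in the span of $B$, and let $S\subset B$ be the support of its unique expansion. Then $|S|\ge2$. A point that lies in exactly one edge of $S$, which we call a leaf, must belong to $e'$. So there are at most $r$ leaves, and some edge of $S$ contains a non-leaf. Explore $S$ from that edge. Let $\alpha_i$ count the points at distance $2i+1$, and $l_i$ the leaves among them. As long as the explored ball is a tree, $\alpha_{i+1}\ge2(\alpha_i-l_i)$. The numbers $b_i=\alpha_i-r+\sum_{h<i}l_h$ satisfy
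\[
 b_0=0,\qquad b_i\le\alpha_i-l_i,\qquad b_{i+1}\ge b_i+(\alpha_i-l_i).
\]
So $b_1\ge1$ and $b_{i+1}\ge2b_i$. It follows that $|S|\ge\log^3n$ for large $n$.

Now delete each edge of $B$ with probability $1/\log n$. With probability $1-o(1)$ this deletes $o(n)$ edges and hits each of the $O(n^r)$ supports $S$. The remaining system is then determined by its zero set $X_B$: it consists of all proper edges whose form vanishes there. This property passes to subsystems. By the deletion rule, at a cost $e^{o(n)}$ we may assume that it holds throughout $\G_n$, and that all $X_B$ have the same dimension $J\le2\eps n$.

\paragraph{Step 2: the additional points.}
Let $\Omega$ be a bounded open set containing all $O_a$. By compactness and Lemma~\ref{lem:wall}, there is $\varrho>0$ with the following property for every allowed pattern. Within sup-distance $2\varrho$ of a zero of its form in $\prod_sO_{a_s}$, only its two matchings can be optimal.

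For each kind $(j,r,\varsigma)$, take cuts whose values are $\varrho$ apart and extend beyond the range of $x_j$ on $\Omega$. We call these cuts the \emph{gauge}. It uses a bounded number of points. The lowest cut reveals the sign $\sigma_j$ of a point of $\Omega$, and the others then reveal $x_j$ to within $\varrho$.

The rest of the $N$ points form a ruler for $\Omega$ and the intervals between consecutive marks. Fix a ruler, and fix $W\ge(\eps n/d^C)^d/K$ of its cuts, with distinct values, for each kind and interval.

\paragraph{Step 3: many vertices on each flat.}
Let $(a,B)\in\G_n$ have the deep solution $x$. As $B$ is independent modulo $2$, we can fix signs $\sigma$ that make all its edges visible. For each triple $(p,j,k)$ select one of the $W$ cuts of kind $(j,k,\sigma^p_j\sigma^p_k)$ in the interval given by the deepness of $x^p$. Impose on $z\in X_B$ that $z^p(j,k)$ be at most its value. These inequalities define a polytope in $\prod_pO_{a_p}$ that contains $x$. Pick a vertex $v$ of it.

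At least $J$ of the inequalities are tight at $v$. So a given $v$ arises from at most a fraction $\binom{r^2n}{J}W^{-J}$ of the selections. Since $v$ determines $a$ and $X_B$ determines $B$, we get at least $|\G_n|W^J/\binom{r^2n}{J}$ distinct triples $(\sigma,v,X_B)$.

\paragraph{Step 4: from vertices to types.}
For each pair $(\sigma,v)$ obtained, let $\A(\sigma,v)$ consist of the hyperplanes through $v$ of the following two sorts:
\begin{itemize}
\item $h_e=0$, where $e$ is proper and visible, and has an allowed pattern for the labels of $v$;
\item $z^p(j,k)=b$, where $b$ is the value of a ruler cut of kind $(j,k,\sigma^p_j\sigma^p_k)$.
\end{itemize}
Their intersection is $\{v\}$, and each $X_B$ paired with $(\sigma,v)$ is a flat. Fix one generic $\lambda$ for all these arrangements. In each upward region pick a generic configuration very close to $v$.

We claim that these configurations, completed by the gauge and the ruler, are pairwise told apart. Suppose that $(\sigma,x)$, chosen near $v$, and $(\sigma',x')$, chosen near $v'$, are not. The gauge gives $\sigma=\sigma'$ and $\|x-x'\|_\infty\le\varrho$. By the choice of $\varrho$ and the definition of cuts, $x'$ is on the same side as $x$ of every hyperplane of $\A(\sigma,v)$. As $x'$ is very close to $v'$, the point $v'$ lies in the closure of the region of $x$. Thus $\lambda(v')\ge\lambda(v)$, with equality only if $v'=v$. By symmetry $v=v'$, and the two regions coincide. This proves the claim.

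We apply~\eqref{eq:flats} and sum over the rulers, which have $N-O(1)$ points:
\[
 f(n+N)\ \ge\ (\eps n/d^C)^{d^2N}\,|\G_n|\,W^J\binom{r^2n}{J}^{-2}.
\]
Since $|\G_n|\,(n^d/K)^J=n^{d^2n}\dens_K\G_n$ and $J,N\le2\eps n$, the proposition follows. \qed

\section{From types to systems}\label{sec:encoding}

Fix one of the two settings, and put
\[
 \bar c=\limsup_{m\to\infty}\bigl(f(m)\,m^{-d^2m}\bigr)^{1/m}.
\]
This number is positive by Lemma~\ref{lem:ruler} and finite by~\cite{ACGG}. To prove Theorem~\ref{thm:main}, it suffices to show that the corresponding lower limit is at least $\bar c$ in \emph{both} settings. In this section we turn the types on $m$ points into well-behaved systems.

\subsection{Lowest vertices}

\begin{lemma}\label{lem:lowest}
There are families $\F_m$ of pairs $(\sigma,B)$ on $m$ points, with a common number $dm-o(m)$ of edges, such that $\limsup(\dens_1\F_m)^{1/m}\ge\bar c$. Each $B$ is an independent system of proper visible edges, and its walls have a common point at which no short form vanishes.
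\end{lemma}

\begin{proof}
Choose a generic realization of each type, scaled so that all short forms have absolute value at least $2$. Call \emph{auxiliary} the hyperplanes $g=\pm1$ with $g$ short, and the facet hyperplanes of a large cube around the realizations. There are $O(m^d)$ of them. Translate them, and the hyperplanes $h_e=0$ of the proper edges, by tiny generic amounts.

Let $(\sigma,x)$ be a realization, and let $Q$ be its region in the arrangement of the hyperplanes $g=0$ with $g$ short. Call an edge \emph{active} if all its forms $g'$ are positive on $Q$. Consider the translated auxiliary hyperplanes together with those of the visible active edges. The region $P$ of $x$ in this arrangement is a polytope inside $Q$. It contains no other realization with the same $\sigma$. Indeed, by Lemma~\ref{lem:wall}, any tie along the segment between two such realizations would come from an invisible edge, so they would have the same type.

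The lowest vertex $v$ of $P$, for a fixed generic functional, lies on exactly $dm$ of the hyperplanes, and their normals are independent. Let $B$ be the set of edges among them. The $dm$ hyperplanes determine $v$, hence $Q$. Together with $\sigma$ they determine the arrangement, and hence $P$, since a simple vertex is lowest in only one region. The untranslated hyperplanes meet near $v$, hence in $Q$, hence on the walls of $B$.

So if $A_{m,J}$ counts the pairs as in the statement with $dm-J$ edges, then
\[
 f(m)\le\sum_J A_{m,J}\,\frac{(Cm^d)^J}{J!}.
\]
As $A_{m,J}\le C^mm^{d(dm-J)}$, the terms with $J>m/\sqrt{\log m}$ sum to $o(1)^m\,m^{d^2m}$. Take for $\F_m$ the pairs counted in the largest remaining term.
\end{proof}

\subsection{Rank coordinates}

For each member of $\F_m$, fix a common point $x$ as in Lemma~\ref{lem:lowest}. Cycles of length $2$ are short, so for $j<k$ the $m$ numbers $x^p(j,k)$ are distinct. Choose an increasing homeomorphism $\varphi_{jk}$ of $\R$ that sends the $i$th smallest of them to $i/m$ and has $|\varphi_{jk}(0)|\le2$. Put $\varphi_{kj}(z)=-\varphi_{jk}(-z)$, and define $Y:\R^d\to\R^d$ by
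\[
 Y_j(z)=\sum_{k\ne j}\varphi_{jk}(z(j,k)).
\]
All the points $Y(x^p)$ lie in $[-d,d]^d$.

\begin{lemma}\label{lem:chart}
The map $Y$ is a homeomorphism. The functions $U_{jk}$ defined by $U_{jk}(Y(z))=\varphi_{jk}(z(j,k))$ are $1$-Lipschitz for the $\ell^1$ norm.
\end{lemma}

\begin{proof}
Define $Y_r$ by the same formula, so that $\sum_{j\le r}Y_j=0$. Let $w=z-z'$ and $D_{jk}=\varphi_{jk}(z(j,k))-\varphi_{jk}(z'(j,k))$. Then $D$ is antisymmetric, and $D_{jk}$ has the sign of $w_j-w_k$. If $w_j>w_k$ and $S=\{i:w_i\ge w_j\}$, then
\[
 0<D_{jk}\le\sum_{i\in S,\ l\notin S}D_{il}=\sum_{i\in S}\bigl(Y_i(z)-Y_i(z')\bigr)\le\|Y(z)-Y(z')\|_1 .
\]
This gives the Lipschitz bound and shows that $Y$ is injective and proper. It is onto by invariance of domain.
\end{proof}

For a list $\gamma=(k_1,\dots,k_\ell)$ of distinct columns and $u\in\R^\ell$, let $F_\gamma(u)$ be the unique $t$ with $\sum_s\varphi_{k_sk_{s+1}}^{-1}(u_s-t)=0$. This function is nondecreasing in each variable, and $F_\gamma(u+t\mathbf 1)=F_\gamma(u)+t$. So it is $1$-Lipschitz for the sup norm. For any configuration $z$, with $y^p=Y(z^p)$, the form $h_e(z)$ has the same sign as
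\[
 G_e(y)=F_\gamma\bigl(U_{k_1k_2}(y^{p_1}),\dots,U_{k_\ell k_1}(y^{p_\ell})\bigr).
\]
We have traded linear equations with uncontrolled scales for Lipschitz equations at a single scale.

Call the collection $(U_{jk},F_\gamma)$ the \emph{frame} of the member. By the Arzel\`a--Ascoli theorem, the frames have compact closure for locally uniform convergence. This closure contains a \emph{limit frame} $(U^*_{jk},F^*_\gamma)$ with the following property: for each of its neighborhoods, the members whose frame lies there still satisfy $\limsup(\dens_1)^{1/m}\ge\bar c$. Otherwise a finite cover would contradict Lemma~\ref{lem:lowest}. We fix such a limit frame.

\subsection{Linearization}

Let $\eps>0$ be small with $1/(2\eps)$ an integer, let $0<\delta<1$, and let $T$ be large. Fix a \emph{shift} $\omega\in[0,1)\cap2\eps\Z$. The labels are the $a\in\Z^d+\omega\mathbf 1$ whose cube $(a+[0,1]^d)/T$ meets $[-d,d]^d$. There are $O(T^d)$ labels. We write the points of this cube as $y=(a+\xi)/T$. A frame is \emph{close} if it is within $\delta/T$ of the limit frame on a fixed ball containing all the arguments used below.

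\paragraph{Crossing cycles.}
The \emph{indices} of a label are the integers $i_{jk}(a)=\lfloor TU^*_{jk}(a/T)\rfloor$, which are $O(T)$. A cycle or edge with labeled points has the index vector $i=(i_{k_sk_{s+1}}(a_{p_s}))_s$. It is \emph{crossing} if $|TF^*_\gamma(i/T)|\le d+4$. For a close frame, a non-crossing cycle has $G_e\ne0$ on the whole product of its cubes. Each line parallel to $\mathbf 1$ contains $O(1)$ crossing index vectors. So there are $O(T^{\ell-1})$ crossing vectors of length $\ell$.

A labeling of $m$ points is \emph{balanced} if each $i_{jk}$ takes each value at most $(2d+5)m/T$ times. A balanced labeling has $O(m^r/T)$ crossing edges. If a member has a close frame and $m\ge T$, then labeling each $p$ by a cube containing $Y(x^p)$ is balanced, because the numbers $U_{jk}(Y(x^p))$ are distinct multiples of $1/m$.

\paragraph{Good edges.}
A label $a$ is \emph{smooth} if each function $\xi\mapsto TU^*_{jk}((a+\xi)/T)$ is within $\delta$ of an affine function $V_{a,jk}$ on $[0,1]^d$. An index vector $i$ is \emph{smooth} for $\gamma\in\Gamma$ if $u\mapsto TF^*_\gamma(u/T)$ is within $\delta$, on $\{\|u-i\|_\infty\le d+2\}$, of an affine function $H_{\gamma,i}$ whose slopes are nonnegative and sum to $1$.

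By Rademacher's theorem, $U^*_{jk}$ and $F^*_\gamma(\cdot,0)$ are differentiable almost everywhere on $\R^d$. By dominated convergence, as $T\to\infty$ with $\delta$ fixed, only $o(T^d)$ labels and $o(T^d)$ crossing index vectors fail to be smooth.

An edge is \emph{safe} if, for each chord, at least one of $g'$ and $g''$ is non-crossing. It is \emph{good} if it is crossing and safe, and its labels and index vector are smooth. For a good edge put
\[
 L_e(\xi)=H_{\gamma,i}\bigl(V_{a_{p_1},k_1k_2}(\xi^{p_1}),\dots,V_{a_{p_r},k_rk_1}(\xi^{p_r})\bigr).
\]
This affine function has slopes $O(1)$, and its coefficients depend only on the pattern of $e$. For a close frame,
\begin{equation}\label{eq:lin}
 |TG_e-L_e|\le4\delta\quad\text{whenever all }\xi^p\in[0,1]^d .
\end{equation}

\begin{proposition}\label{prop:pruned}
For every small $\eps$ there is $\Delta$ such that, for every $\delta$, there are $T$, a shift, and for infinitely many $m$ a family $\G_m$ of triples $(\sigma,a,B)$, with the following properties. The members have a common number $M\ge dm-O(\eps m)$ of edges, and $\dens_T\G_m\ge(\bar c\,e^{-O(\te)})^m$. In each member:
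\begin{itemize}
\item[(i)] $a$ is balanced, and $B$ is an independent system of proper, visible, good edges with degrees at most $\Delta$;
\item[(ii)] the walls of $B$ contain a configuration $x$ with a close frame, such that $Y(x^p)=(a_p+\xi_0^p)/T$ with $\xi^p_0\in[0,1]^d$, and $\xi_0^p\in[\eps,1-\eps]^d$ whenever $p$ lies in an edge.
\end{itemize}
\end{proposition}

\begin{proof}
Call a subfamily negligible if its density is at most $(\bar c/2)^m$. Choose $\theta$ so that the members of $\F_m$ failing Lemma~\ref{lem:typical}(i) are negligible, and put $\Delta=dr/\theta$. Take $T$ large, and keep only the members with a close frame. At this stage $\dens_1$ and $\dens_T$ differ by a factor $e^{o(m)}$.

A given edge has a point with $\xi_0^p\notin[\eps,1-\eps]^d$ for at most $dr$ of the shifts. So each member has a shift with only $O(\eps m)$ such edges. We keep the most frequent one.

All edges of a member are crossing. There are at most $(CT^d)^m$ labelings, and each balanced one carries at most $C^m(m^d/T)^{|B|}$ members. This count bounds the density by $C^m$. If more than $\theta m$ points have non-smooth labels, the count gains a factor $o(1)^{\theta m}$, where $o(1)$ refers to $T\to\infty$. If more than $\eps m$ edges lie in a set of $o(m^r/T)$ edges determined by the labeling, it gains a factor $o(1)^{\eps m}$. Both situations are negligible for large $T$. The second applies to the crossing edges with a non-smooth index vector.

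We next treat unsafe edges. For a list $\gamma$ of length $\ell<r$ and a position in it, call an integer \emph{heavy} if it occurs in that position in more than $T^{\ell-5/3}$ crossing vectors. There are $O(T^{2/3})$ heavy integers. So $O(mT^{-1/3})\le\theta m$ points have a heavy index. If $p_s$ has no heavy index, then $g'$ is crossing for a fraction $O(T^{-2/3})$ of the choices of its other points. The same holds for $g''$, independently. So there are only $O(m^rT^{-4/3})$ unsafe edges with no heavy index, and the previous paragraph applies to them.

Finally, delete all edges at points that have degree above $\Delta$, a non-smooth label, a heavy index, or $\xi_0^p\notin[\eps,1-\eps]^d$. Delete also all other edges that are not good. Outside the negligible subfamilies this removes $O(\eps m)$ edges. Delete a few more to equalize the sizes, and apply the deletion rule.
\end{proof}

\subsection{Few small singular values}

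For a labeled system of good edges, let $A$ be the linear part of $\xi\mapsto L(\xi)=(L_e(\xi))_e$. The independence of the forms $h_e$ gives no control on $A$. We obtain such control from the size of the family instead.

\begin{lemma}\label{lem:singular}
For every small $\eps$ there is $\eta>0$ such that, if $\delta\le\eta$ and $m$ is large, then for at least half of the members of $\G_m$ the matrix $AA^{\top}$ has at most $\eps m$ eigenvalues in $[0,\eta^2]$.
\end{lemma}

\begin{proof}
We estimate one sum of integrals in two ways. Fix a balanced labeling and $\xi\in\R^{dm}$. For a point $p$ with a smooth label, let $\rho_{p,jk}(\xi)\ge1$ count the points $q$ with a smooth label and the same index $i_{jk}$ such that $|V_{a_q,jk}(\xi^q)-V_{a_p,jk}(\xi^p)|\le\eta$. For each smooth $(\gamma,i)$ fix a position $s$ at which $H_{\gamma,i}$ has slope at least $1/r$. For a good edge put
\[
 \psi_e(\xi)=\exp\bigl(-L_e(\xi)^2/\eta^2\bigr)\big/\rho_{p_s,k_sk_{s+1}}(\xi).
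\]

\emph{Upper bound.} Fix $(\gamma,i)$ and all points of $e$ except $p_s$. There are $O(T^d)\cdot O(m/T)^d=O(m^d)$ ways to do so. Group the choices of $p_s$ by the interval of length $\eta$ that contains their value of $V$. In each group the numbers $1/\rho$ sum to at most $1$. By the bound on the slope, the largest Gaussian factors of the groups sum to $O(1)$. Thus $\sum_e\psi_e(\xi)=O(m^d)$. With $\mathsf g$ the standard Gaussian measure on $\R^{dm}$, we get
\begin{equation}\label{eq:upperint}
 \sum_{(\sigma,a,B)\in\G_m}\int\prod_{e\in B}\psi_e\,d\mathsf g\ \le\ C^m\,T^{dm}\,m^{(d-1)M}.
\end{equation}

\emph{Lower bound.} Fix a member. Let $\mathsf n$ be the Gaussian measure with mean $\xi_0$ and covariance $\Sigma=(I+\eta^{-2}A^{\top}A)^{-1}$. Put $D=\det(\eta^2I+AA^{\top})$. The relative entropy satisfies
\[
 \mathrm{KL}(\mathsf n\,\|\,\mathsf g)\le O(m)+\tfrac12\log D-M\log\eta .
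\]
By~\eqref{eq:lin}, $\E_{\mathsf n}\|L\|^2=\|L(\xi_0)\|^2+\tr(A\Sigma A^{\top})=O(\eta^2m)$.

A real Gaussian variable with mean $b\neq0$ and any variance lies in $[-\eta,\eta]$ with probability $O(\eta/|b|)$. At $\xi_0$, the values of $V$ with a given index lie in an interval of length $O(1)$, and are within $2\delta$ of distinct multiples of $T/m$. So any interval of length $\eta$ contains $O(\eta m/T)$ of them. Summing a harmonic series gives $\E_{\mathsf n}\rho_{p,jk}=O\bigl((\eta m/T)\log(1/\eta)\bigr)$. By Jensen's inequality, used twice,
\[
 \log\int\prod_{e\in B}\psi_e\,d\mathsf g
 \ \ge\ \E_{\mathsf n}\sum_{e\in B}\log\psi_e-\mathrm{KL}(\mathsf n\,\|\,\mathsf g)
 \ \ge\ -M\log\frac mT-\frac12\log D-O\Bigl(m\log\log\frac1\eta\Bigr).
\]

\emph{Comparison.} Since $\dens_T\G_m\ge e^{-O(m)}$, inequality~\eqref{eq:upperint} shows that the average of $D^{-1/2}$ over $\G_m$ is at most $(\log(1/\eta))^{O(m)}$. On the other hand $\tr AA^{\top}=O(m)$. So a member with more than $\eps m$ eigenvalues in $[0,\eta^2]$ has $D^{-1/2}\ge\eta^{-\eps m}e^{-O(m)}$. For small $\eta$, Markov's inequality concludes the proof.
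\end{proof}

\section{The proof of Theorem~\ref{thm:main}}

We now transfer the systems of Section~\ref{sec:encoding} from $m$ points to $n=\nu m$ points. The parameters are chosen in the order
\[
 \eps;\qquad \Delta,\eta;\qquad\delta;\qquad T;\qquad R;\qquad m;\qquad \nu .
\]
We take $\delta\le\eps^3\eta/\Delta$. The integer $R\ge\delta^{-2}$ is a number of rounds of color refinement. The integer $m$ is large in terms of everything before it, and finally $\nu\to\infty$.

\subsection{Replicas}

Consider a labeled sequence of edges. A \emph{slot} is a pair $(e,s)$; it is \emph{at} the point $p_s$. The $0$-\emph{color} of a point is its label. The $i$-\emph{class} of an edge consists of $\gamma$ and the list of the $i$-colors of its points. The $i$-class of a slot $(e,s)$ consists of $s$ and the $i$-class of $e$. The $(i+1)$-color of a point consists of its $i$-color and the multiset of $i$-classes of the slots at it. The \emph{profile} records the number $m_\chi$ of points of each $(R+1)$-color $\chi$. It determines the number $M_\tau$ of edges of each $R$-class $\tau$.

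With degrees at most $\Delta$, the number of colors is bounded independently of $m$. In this section, ``polynomial'' and $O(\log n)$ allow constants depending on this bound. In particular there are polynomially many profiles.

Keep the members of $\G_m$ that satisfy the conclusion of Lemma~\ref{lem:singular} and get girth above $\sqrt{\log m}$ after $o(m)$ deletions. By Lemma~\ref{lem:typical}, they form at least a third of $\G_m$. Choose one of them with the most frequent profile, and call it the \emph{seed}. A \emph{$\nu$-replica} is a labeled sequence of $\nu M$ edges on $n=\nu m$ points whose profile is $\nu$ times that of the seed. Write the number of $\nu$-replicas as $(\nu M)!\,n^{d\nu M}\,\Xi_\nu$.

\begin{lemma}\label{lem:count}
There is a number $\Phi$, independent of $\nu$, such that $\log\Xi_\nu=\nu\Phi+O(\log n)$ for all $\nu\ge1$.
\end{lemma}

\begin{proof}
Assign $(R+1)$-colors to the points, and $R$-classes to the positions of the sequence, with the required multiplicities. Then, for each $(\tau,s)$, list the $s$th points of the edges of class $\tau$, using each point as often as its color prescribes. Every replica arises exactly once in this way.

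Conversely, every outcome is a replica. Indeed, a point placed in a slot of class $(\tau,s)$ has the assigned $R$-color that $\tau$ prescribes, since this holds in the seed. So if the true $i$-colors agree with the assigned ones, then so do the $i$-classes, and hence the $(i+1)$-colors. Induction on $i\le R$ proves the claim.

Let $b_\chi$ be the product of the factorials of the multiplicities of the slot classes in the color $\chi$. The number of replicas is
\[
 \frac{n!}{\prod_\chi(\nu m_\chi)!}\cdot\frac{(\nu M)!}{\prod_\tau(\nu M_\tau)!}\cdot\frac{\prod_\tau((\nu M_\tau)!)^r}{\prod_\chi b_\chi^{\nu m_\chi}},
\]
and Stirling's formula gives the result.
\end{proof}

The next lemma transfers approximate solutions of convex problems. Suppose that each point $p$, in the seed or in a replica, has a convex set $\mathcal K_p$ of real functions on the slots at $p$. Suppose that every bijection between the slots at $p$ and at $q$ that preserves $0$-classes maps $\mathcal K_p$ to $\mathcal K_q$. A function $z$ on slots is \emph{feasible} if its restriction to each $p$ lies in $\mathcal K_p$. Its \emph{residual} at $e$ is $\sum_sz(e,s)-b_e$, where $b_e$ depends only on the pattern of $e$.

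\begin{lemma}\label{lem:average}
Suppose that the seed has a feasible function with values $O(1)$ whose residual has Euclidean norm at most $\alpha\sqrt m$. Then there is a function of the $R$-class of a slot that is feasible in every replica and has residual norm at most $(\alpha+O(R^{-1/2}))\sqrt n$.
\end{lemma}

\begin{proof}
Let $z$ be the given function. In the seed, let $z_i$ be its average over slots with the same $i$-class. Let $z_i'$ be its average over slots that have the same $i$-class and are at points of the same $(i+1)$-color. The partitions defining $z_0,z_0',z_1,z_1',\dots$ refine one another. By Pythagoras, some $i<R$ has $\|z_i'-z_i\|^2\le\|z\|^2/R=O(m/R)$.

The residual of $z_i$ is the average of the residual of $z$ over edges of the same $i$-class. So it has norm at most $\alpha\sqrt m$. The restriction of $z_i'$ to $p$ is the average of the restrictions of $z$ to the points of the same $(i+1)$-color, transported by all bijections that preserve $i$-classes. So $z_i'$ is feasible. It depends only on the $R$-class of a slot. Its feasibility and its mean square residual therefore depend only on the profile, up to scaling.
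\end{proof}

\subsection{Signs do not matter}

The \emph{kernel} of a replica is the space of common zeros of its forms in $\mathbb F_2^{dn}$.

\begin{lemma}\label{lem:kernel}
For every $\nu\ge1$, the kernel of a uniformly random $\nu$-replica has expected size $e^{O(\eps n)}$.
\end{lemma}

\begin{proof}
The seed is independent, so its matrix of forms has a nonzero $M\times M$ minor. Expand this minor along the groups of columns belonging to the points. We obtain a choice of one slot in each edge such that, at each point, the pairs $\{k_s,k_{s+1}\}$ of the chosen slots form a forest on $[r]$. Let $\mathcal K_p$ be the convex hull of the indicator functions of the sets of slots at $p$ that form forests, and let $b_e=1$. Lemma~\ref{lem:average} gives a feasible function $z(\tau,s)\ge0$. By Cauchy--Schwarz, the absolute values of its residuals have sum $E=O(\eps n)$.

Condition on the colors of the points and the classes of the positions. The lists in the proof of Lemma~\ref{lem:count} are then independent and uniform. Fix $\zeta\in\mathbb F_2^{dn}$. It gives a slot at $p$ the bit $\zeta^p_{k_s}+\zeta^p_{k_{s+1}}$. Let $q_{\tau,s}$ be the empirical distribution of the bits of class $(\tau,s)$; it does not depend on the lists. Let $\mathsf h_{\tau,s}\le1$ be its binary entropy.

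Given the other lists, the equations of class $\tau$ prescribe the bit string of list $s$. So they hold with probability at most $(\nu M_\tau+1)\,2^{-\nu M_\tau\max_s\mathsf h_{\tau,s}}$. The sum $\sum_sz(\tau,s)\mathsf h_{\tau,s}$ exceeds $\max_s\mathsf h_{\tau,s}$ by at most the absolute residual at $\tau$. Hence, up to a polynomial factor, $\zeta$ lies in the kernel with probability at most
\[
 2^E\prod_p\ \prod_{\text{slots at }p}q_{\tau,s}(\text{bit})^{z(\tau,s)} .
\]
There are polynomially many collections $(q_{\tau,s})$. Fix one and sum this expression over all $\zeta$. The sum factors over the points. The bits of a forest $S$ are independent linear functions of $\zeta^p$, so $\sum_{\zeta^p}\prod_{S}q_{\tau,s}(\text{bit})=2^{d-|S|}$. By H\"older's inequality, the factor of $p$ is at most $2^{d-z_p}$, where $z_p$ is the sum of $z$ over the slots at $p$. The total is at most $2^{dn-\nu M+2E}=e^{O(\eps n)}$. The polynomial factors are absorbed since $n\ge m$ is large.
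\end{proof}

We first use this lemma with $\nu=1$. A labeled system with the profile of the seed gives $M!$ replicas. The number of $\sigma$ that make all its edges visible is at most the size of its kernel. Hence $|\G_m|\le m^{dM}\,\Xi_1\,e^{O(\eps m)}$. By Lemma~\ref{lem:count} and Proposition~\ref{prop:pruned}, for large $m$,
\begin{equation}\label{eq:replicas}
 \Xi_\nu\,T^{\nu M-dn}\ \ge\ \bigl(\bar c\,e^{-O(\te)}\bigr)^n\qquad\text{for all }\nu\ge1 .
\end{equation}

\subsection{Solving a replica exactly}

From now on $\varphi_{jk}$, $Y$ and $G_e$ are those of the seed. Call a replica \emph{typical} if it has rank at least $dn-O(\eps n)$ modulo $2$, and gets girth above $\sqrt{\log n}$ after $o(n)$ deletions. For large $\nu$, at least a third of the replicas are typical. This follows from Lemma~\ref{lem:kernel} and Markov's inequality for the rank, and from Lemma~\ref{lem:typical} and~\eqref{eq:replicas} for the girth.

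We use the following case of restricted invertibility~\cite[Theorem~2]{SS}. If $\Pi$ is an orthogonal projection of rank $D'$ in $\R^D$ and $0<\eps<1$, then there is $S\subset[D]$ with $|S|\ge\lfloor(1-\eps)^2D'\rfloor$ such that $\|\Pi z\|^2\ge\eps^2(D'/D)\|z\|^2$ for all $z$ supported on $S$.

\begin{lemma}\label{lem:solve}
For every typical replica there is $\xi\in[\eps/2,1-\eps/2]^{dn}$ such that $G_e=0$ for all but $O(\eps n)$ edges.
\end{lemma}

\begin{proof}
\emph{Singular values.} All edges of a replica are good, so its matrix $A$ is defined. In the seed and in the replica, the spectrum of $AA^{\top}$ lies in $[0,C\Delta]$. Choose a polynomial $P$ with values in $[0,2]$ on this interval, with $P\ge1$ on $[0,\eta^2/4]$ and $P\le\eps$ on $[\eta^2,C\Delta]$. We may assume that $R\ge\deg P$. For the seed, $\tr P(AA^{\top})=O(\eps m)$.

If the ball of radius $2R+2$ around an edge $e$ is a tree, then $P(AA^{\top})_{ee}$ is determined by the $R$-class of $e$. This holds for all but $o(m)$ edges of the seed and all but $o(n)$ edges of the replica. Hence $\tr P(AA^{\top})=O(\eps n)$ for the replica too. So all but $O(\eps n)$ eigenvalues of $AA^{\top}$ exceed $\eta^2/4$.

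Apply restricted invertibility to the projection onto the corresponding eigenvectors. We get a set $S$ of all but $O(\eps n)$ edges with $\|A^{\top}z\|\ge(\eps\eta/4)\|z\|$ for $z$ supported on $S$. Thus the submatrix $A_S$ of these rows has a right inverse $A_S^+$ of norm at most $4/(\eps\eta)$.

\emph{An approximate solution.} Write $L_e(\xi)=\sum_sz(e,s)-b_e$, where $z(e,s)$ is linear in $\xi^{p_s}$. Let $\mathcal K_p$ be the set of functions obtained from $\xi^p\in[\eps,1-\eps]^d$. In the seed, $|L_e(\xi_0)|\le4\delta$ by~\eqref{eq:lin}. So Lemma~\ref{lem:average} gives $\xi_1\in[\eps,1-\eps]^{dn}$ with $\|L(\xi_1)\|=O(\delta\sqrt n)$.

\emph{An exact solution.} Let $E_e(\xi)$ be the value of $TG_e-L_e$ at the point of $[0,1]^{dn}$ nearest to $\xi$. It is continuous and bounded by $4\delta$. The map
\[
 \xi\longmapsto\xi_1-A_S^+\bigl(L_S(\xi_1)+E_S(\xi)\bigr)
\]
sends $\R^{dn}$ into a ball of radius $O(\delta\sqrt n/(\eps\eta))$ around $\xi_1$. By Brouwer's theorem it has a fixed point $\xi$, which satisfies $L_S(\xi)+E_S(\xi)=0$.

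The number of points with $\|\xi^p-\xi_1^p\|_\infty>\eps/2$ is $O(\delta^2\eps^{-4}\eta^{-2}n)=O(\eps n/\Delta)$. They meet $O(\eps n)$ edges, and every other edge of $S$ has $G_e=0$. It remains to reset these points to $\xi_1^p$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

We define a template. Let
\[
 O_a=Y^{-1}\bigl((a+[\eps/4,1-\eps/4]^d)/T\bigr),
\]
and allow the patterns that occur in the seed. These patterns are safe. So for each chord, one of $g'$ and $g''$ has constant sign on the product of the cubes. At the solution of the seed we have $g'>0>g''$, and at any zero of the form we have $g'=-g''$. Hence every zero in this product lies on the wall, as required.

As marks, take the numbers $\varphi_{jk}^{-1}(i\eps/(8dT))$ for the integers $|i|\le CT/\eps$. The size of the template is $K=O(T/\eps)$. Moving each $\varphi_{jk}(x(j,k))$ by at most two marks moves each $Y_j(x)$ by at most $\eps/(4T)$. So a point with $\xi^p\in[\eps/2,1-\eps/2]^d$ is deep in $O_{a_p}$.

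By Lemma~\ref{lem:solve}, we can delete the same number $i=O(\eps n)$ of edges from each typical replica so that the rest is solvable and independent modulo $2$. The labeling is balanced and the deleted edges are crossing. So each resulting labeled system comes from at most $(\nu M)!\,(Cn^r/T)^i/i!$ replicas. By~\eqref{eq:replicas}, the resulting family has density at least $(\bar c\,e^{-O(\te)})^n$ at scale $T$. Passing to scale $K$ costs a factor $(K/T)^{O(\eps n)}=e^{O(\te n)}$.

Apply Proposition~\ref{prop:completion} with $C\eps$ in place of $\eps$. Every large integer has the form $\nu m+N$ with $N$ in the permitted range. So in both settings
\[
 \liminf_{n\to\infty}\bigl(f(n)\,n^{-d^2n}\bigr)^{1/n}\ \ge\ \bar c\,e^{-O(\te)} .
\]
Let $\eps\to0$. Since $\bar c$ could be taken from either setting, both limits exist and they are equal. \qed

\section{The lower bound of Theorem~\ref{thm:size}}

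In this section all implicit constants are absolute. Since $c_d>0$ for every $d$, we may assume that $d$ is large.

\subsection{Finite models}

Let $Z=Z_0\sqcup Z_1\subset\R^d$ be finite, and let $\mu$ be a probability measure on $Z$. For $z\in Z_0$ and a pair $jk$ of columns, define the \emph{mass}
\[
 \beta(z;jk)=\sum\mu(z_1)\cdots\mu(z_d).
\]
The sum runs over the subsets $\{z_1,\dots,z_d\}\subset Z$ that lie with $z$ on a wall whose two matchings send $z$ to $j$ and to $k$.

\begin{proposition}\label{prop:model}
There are $Z$ and $\mu$ with $|Z|\le r^{O(1)}$ and $\mu(Z_1)=r^{-4}$, and for each $z\in Z_0$ a spanning tree $\mathcal T_z$ on $[r]$, such that
\[
 \Psi:=\sum_{z\in Z_0}\mu(z)\sum_{jk\in\mathcal T_z}\log\beta(z;jk)\ \ge\ -d\log d!-O(d\log d).
\]
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Place $n$ points so that $(\mu(z)+o(1))n$ of them are at each $z\in Z$. Let $n_0$ of them lie in $Z_0$. For each point $p$ at some $z\in Z_0$ and each $jk\in\mathcal T_z$, choose an edge whose wall contains this configuration and in which $p$ has the pair $jk$. Make these choices uniformly and independently. Each has $(\beta(z;jk)+o(1))n^d$ options.

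Let $\zeta\in\mathbb F_2^{dn}$ be supported on the $n_0$ points. The edge chosen by $(p,jk)$ vanishes at $\zeta$ with probability $q_{z,jk}(\zeta^p_j+\zeta^p_k)$. Here $q_{z,jk}$ is a distribution on $\mathbb F_2$ that depends only on how many points have each position and each value of $\zeta^p$. There are polynomially many such collections $q$. For a fixed one, the product of these probabilities sums to $1$ over all $\zeta$, because each $\mathcal T_z$ is a spanning tree. So the expected number of common zeros is polynomial in $n$. Hence at least half of the outcomes contain $dn_0-\lceil\sqrt n\rceil$ edges that are independent modulo $2$.

Such a set of edges comes from at most $r^{dn}e^{o(n)}$ outcomes, since each edge was chosen by one of its $r$ points. We obtain a family with $\dens_1\ge e^{\Psi n-o(n)}r^{-dn}$.

Its members are solvable for the following template. The sets $O_z$ are closed sup-norm balls of a small radius $\varrho$ around the points of $Z$. The allowed patterns are those whose centers lie on a wall. The marks are the numbers $z(j,k)$ and $z(j,k)+\varrho$, padded to $K=2|Z|$. Proposition~\ref{prop:completion} with $\eps=2dr^{-4}$ gives
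\[
 \log c_d\ \ge\ \Psi-d\log r-O(1)\ \ge\ -d\log d!-O(d\log d).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:model}}

\paragraph{Geometric intuition.}
For a quadratic transport cost on a line, $d$ sorted points join consecutive columns. They therefore form a Hamiltonian path at no cost in probability. However, a point then only meets the columns within about $\sqrt r$ of its position. To reach the other columns, we make their costs huge and use a few rare points to create equally huge jumps in the potential.

\paragraph{The points.}
We describe a point $x$ by a cost vector $\kappa\in\R^r$, equal to $-x$ up to an additive constant. Given a potential $u\in\R^r$, a column is \emph{tight} for the point if it minimizes $\kappa(k)-u_k$. By Lemma~\ref{lem:wall}, $r$ points lie on a wall if each has exactly two tight columns and these pairs form a Hamiltonian cycle.

Let $w=\lceil C_1\sqrt r\rceil$ for a large constant $C_1$. The set $Z_0$ has one point for each $\theta\in(0,r)\cap\frac1r\Z$. Put $D(\theta,k)=|\theta-k+\frac12|$, and call column $k$ \emph{near} $\theta$ if $D(\theta,k)\le w+\frac12$. The cost is
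\[
 \kappa_\theta(k)=\begin{cases}D(\theta,k)^2&\text{if $k$ is near $\theta$},\\ r^{12}+r^8D(\theta,k)&\text{otherwise.}\end{cases}
\]
The set $Z_1$ consists of \emph{connectors}. A connector has cost $0$ at a column $a$, cost $v$ at a column $b\neq a$, and cost $r^{20}$ elsewhere, where $v\in\frac1{4r^2}\Z$ and $|v|\le r^{13}$. For each potential used below, and any two columns, some connector is tight exactly at these two columns.

Let $\mu$ be uniform on $Z_0$ and on $Z_1$, with $\mu(Z_1)=r^{-4}$. Points of $Z_0$ have measure at least $r^{-2}$, and connectors have measure $r^{-O(1)}$. The model is symmetric under the reflection $\theta\mapsto r-\theta$, $k\mapsto r+1-k$.

The tree $\mathcal T_\theta$ joins consecutive near columns. It joins each column to their left to the first near column, and each column to their right to the last near column.

\paragraph{Chains.}
A \emph{chain} is a sequence $\theta_1<\dots<\theta_d$ in $\frac1r\Z$ whose \emph{displacements} $\theta_k-k$ lie in $[-w,w]$. Its potential is given by $u^0_1=0$ and $u^0_{k+1}-u^0_k=2(k-\theta_k)$, so $|u^0_k|\le r^2$. The function $k\mapsto D(\theta_i,k)^2-u^0_k$ has increments $2(\theta_k-\theta_i)$. Hence, for $u^0$, the point $\theta_i$ is tight exactly at $i$ and $i+1$.

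For a pair $\{j,j+1\}$ of columns near $\theta$, we use the chains with the \emph{pin} $\theta_j=\theta$. One connector closes the path into a Hamiltonian cycle. By reflection we may assume that the pin has nonnegative displacement.

For the other pairs of $\mathcal T_\theta$, we may assume by reflection that the pair is $\{j,t\}$, where $t=\lceil\theta\rceil-w$ is the first near column and $j<t$. We use the chains with the two pins $\theta_j=j+w$ and $\theta_t=t+w$. We split the columns into four blocks and put
\[
 u_k=u_k^0+\begin{cases}\alpha&k\le j,\\ r^{12}/2&j<k<t,\\ 0&k=t,\\ -r^4&k>t.\end{cases}
\]
Here $\alpha=r^{12}+r^8D(\theta,j)+O(r^2)$ is chosen so that $\kappa_\theta(j)-u_j=\kappa_\theta(t)-u_t$. This common value is $O(r^2)$, while every other column gives at least $r^4-O(r^2)$. So $\theta$ is tight exactly at $j$ and $t$.

For $i\notin\{j,t-1,t\}$, the point $\theta_i$ remains tight exactly at $i$ and $i+1$. Indeed, nothing changes within its block, and later blocks only become worse. It remains to check earlier blocks.
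\begin{itemize}
\item If $j<i<t-1$, then $\theta_i>j+w$, so no column $k\le j$ is near $\theta_i$. These columns give at least $-O(r^9)$, whereas column $i$ gives $-r^{12}/2+O(r^2)$.
\item If $i>t$, then $\theta_i>t+w\ge\theta$, so no column $k\le t$ is near $\theta_i$. These columns give at least $r^8(\theta_i-\theta)-O(r^2)\ge r^7-O(r^2)$, whereas column $i$ gives $r^4+O(r^2)$.
\end{itemize}
The tight pairs of $\theta$ and of these points form at most three disjoint paths covering all columns. At most three connectors close them into a Hamiltonian cycle.

\paragraph{Counting chains.}
Add the pins $\theta_0=0$ and $\theta_r=r$. The pins cut $\{0,\dots,r\}$ into at most three segments, and their displacements lie in $[0,w]$. Consider a segment from $k$ to $k+\ell$, and let $\ell'=\theta_{k+\ell}-\theta_k$. Then $|\ell'-\ell|\le w$, and $\ell'=\ell$ for a middle segment.

Suppose first that $\ell\ge2w$ or that the segment is a middle one. Choose its $\ell$ gaps uniformly among the $\binom{r\ell'-1}{\ell-1}$ possibilities, and let $S_i=\theta_{k+i}-\theta_k-i\ell'/\ell$. The gaps are exchangeable and have a fixed sum. Their second moment is at most $2(\ell'/\ell)^2=O(1)$. Doob's inequality for the martingale $S_i/(\ell-i)$, applied from each end up to the middle, gives $\E\max_iS_i^2=O(\ell)$. So $\max_i|S_i|\le w/2$ with probability at least $1/2$, if $C_1$ is large.

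In that case, rotate the gaps so as to start at a maximum of $S$. This gives $-w\le S_i\le0$ for all $i$, so all displacements lie in $[-w,w]$. Therefore the admissible fillings of the segment have total measure at least
\begin{equation}\label{eq:segment}
 \frac1{2\ell}\binom{r\ell'-1}{\ell-1}r^{-2(\ell-1)}
 \ \ge\ r^{-\ell}e^{\ell'}\exp\Bigl(-O\Bigl(\log r+\frac{(\ell'-\ell)^2}{\ell}\Bigr)\Bigr).
\end{equation}
Here we used $\binom{r\ell'-1}{\ell-1}\ge(r\ell'-\ell)^{\ell-1}/(\ell-1)!$ and Stirling's formula.

For an end segment with $\ell<2w$, we ignore the outer pin and continue the chain with constant displacement. We replace all its points by connectors. Their measure is at least $r^{-\ell}e^{\ell'}e^{-O(w\log r)}$.

Let $\xi(\ell)=r/\ell$ for $\ell\ge2w$, and $\xi(\ell)=w\log r$ otherwise. Let $\ell_1$ and $\ell_2$ be the lengths of the two end segments. Over all segments, the numbers $\ell$ sum to $r$, and so do the numbers $\ell'$. The resulting set of $d$ points determines the chain, except possibly for $\theta_{t-1}$, which has at most $r^2$ values. Multiplying the bounds for the segments, and using $(e/r)^r\ge1/r!$, we obtain for the pair under consideration
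\[
 \log\beta\ \ge\ -\log d!-O\bigl(\log r+\xi(\ell_1)+\xi(\ell_2)\bigr).
\]

\paragraph{Averaging.}
Up to reflection, an end segment stops at the pin $j$ or at the pin $t$. For a given $\theta$, each value of $j$ occurs for $O(1)$ pairs of $\mathcal T_\theta$. Each value of $t$ occurs for $O(r)$ of the $r^2-1$ points $\theta$. So the average of $\xi(\ell_1)+\xi(\ell_2)$, over all $\theta$ and all pairs of $\mathcal T_\theta$, is
\[
 O\Bigl(\frac1r\sum_{\ell\le r}\xi(\ell)\Bigr)=O\Bigl(\log r+\frac{w^2\log r}{r}\Bigr)=O(\log r).
\]
Each tree has $d$ pairs, so $\Psi\ge-d\log d!-O(d\log d)$. \qed

\end{document}
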